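\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\tn}{\tilde{t}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\per}{per}
\begin{document}
\title{Asymptotic basis theorem for totally odd multiple $t$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta value, multiple $t$-value, basis conjecture}
\subjclass[2020]{Primary 11M32; Secondary 15A60}
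\begin{abstract}
 Kaneko and Tsumura conjectured that the multiple $t$-values with odd entries
 at least $3$, multiplied by powers of $t(2)$, form a basis of the space of
 multiple zeta values.
 We prove the motivic form of this conjecture to leading order in every depth:
 in weight $k$ and depth $r$, the proportion of the predicted basis that can
 fail is at most $750r^6/k$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Multiple $t$-values}
Let $k_1,\dots,k_r$ be positive integers with $k_r\ge2$.
The \emph{multiple zeta value} (MZV)
\[
 \zeta(k_1,\dots,k_r)=\sum_{0<n_1<\dots<n_r}\frac{1}{n_1^{k_1}\dotsm n_r^{k_r}}
\]
has \emph{weight} $k_1+\dots+k_r$ and \emph{depth} $r$.
We write $\cZ_k$ for the $\Q$-span of the MZVs of weight $k$.
Hoffman \cite{Hoffman} studied the analogous sums over odd integers.

\begin{defn}
 The \emph{multiple $t$-value} of index $(k_1,\dots,k_r)$ is
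 \[
  t(k_1,\dots,k_r)
  =\sum_{\substack{0<n_1<\dots<n_r\\ n_1,\dots,n_r\text{ odd}}}
   \frac{1}{n_1^{k_1}\dotsm n_r^{k_r}}.
 \]
 Both $\zeta$ and $t$ take the value $1$ on the empty index.
\end{defn}

Questions of linear independence will be posed in the graded algebra
$\cH=\bigoplus_k\cH_k$ of motivic MZVs $\zeta^{\mot}(k_1,\dots,k_r)$.
The period homomorphism $\per\colon\cH\to\R$ sends each motivic MZV to the
corresponding MZV.
We use the following known facts; see \cite{BrownMT,BrownDec} for (1),
\cite{BrownDepth} for (2), and \cite{Murakami} for (3).
An explicit form of (3) is given in \cite{CHS}.

\begin{prop}\label{prop:basic}
 \begin{enumerate}
  \item There is an isomorphism of graded algebras
   \[
    \cH\cong\Q\langle f_3,f_5,f_7,\dots\rangle\otimes\Q[f_2],
   \]
   the first factor carrying the shuffle product, under which the motivic
   coaction becomes deconcatenation and $\zeta^{\mot}(m)$ becomes $f_m$ for
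   $m=2,3,5,7,\dots$.
  \item Fix such an isomorphism. For odd $m\ge3$, let
   $\partial_m\colon\cH\to\cH$ be the $\Q[f_2]$-linear map that deletes the
   first letter of a word beginning with $f_m$ and kills all other words.
   Then $\partial_m$ maps a motivic MZV of depth $r$ to a $\Q$-linear
   combination of motivic MZVs of depth less than $r$.
  \item If $k_1,\dots,k_r\ge2$, then the motivic multiple $t$-value
   $t^{\mot}(k_1,\dots,k_r)$, whose period is $t(k_1,\dots,k_r)$,
   belongs to $\cH_{k_1+\dots+k_r}$.
 \end{enumerate}
\end{prop}

We identify the two sides of (1) throughout, and say that the monomial
$f_{m_1}\dotsm f_{m_s}f_2^n$, with $m_1,\dots,m_s$ odd, has \emph{length} $s$.

\subsection{Basis conjecture}
For $k,r\in\Z_{\ge0}$, let
\[
 I_{k,r}=\{(k_1,\dots,k_r)\in\Z_{\ge3}^r\mid
          k_1+\dots+k_r=k,\ k_1,\dots,k_r\text{ odd}\}
\]
be the set of \emph{totally odd} indices.
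For $r\ge1$ it is nonempty exactly when $k\ge3r$ and $k\equiv r\pmod 2$,
in which case
\[
 \#I_{k,r}=\binom{(k-r)/2-1}{r-1}.
\]
Thus its size has order $k^{r-1}$ for fixed $r$.

\begin{conj}[Kaneko--Tsumura \cite{KT}]\label{conj:KT}
 The numbers
 \begin{equation}\label{eq:family}
  t(2)^n\,t(\kk)\qquad(n,r\ge0,\ \kk\in I_{k-2n,r})
 \end{equation}
 form a basis of $\cZ_k$.
\end{conj}

The motivic form of the conjecture states that the elements
$t^{\mot}(2)^nt^{\mot}(\kk)$ form a basis of $\cH_k$.
Such a basis would be indexed in exactly the same way as the monomials in the
$f_m$.
The totally odd MZVs do not have this property: already in depth $2$, each
cusp form gives a relation among them modulo $\zeta(k)$ \cite{GKZ}, and the
number of these relations is asymptotically one sixth of $\#I_{k,2}$.

Murakami \cite{Murakami} proved that a different family, the multiple
$t$-values with entries in $\{2,3\}$, spans $\cZ_k$; see \cite{Charlton} for
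related results.
The work closest to Conjecture~\ref{conj:KT} is that of Jin and Li \cite{JL}.
They showed that multiple $t$-values with odd entries, the entry $1$ being
allowed, give bases of the depth-graded motivic alternating MZVs in depth $2$
and even weight and in depth $3$ and odd weight, and they formulated a
conjecture for higher depth.
We know of no earlier result of this kind in general depth.

For $r\ge1$, let $e_{k,r}$ be the dimension of the space
\[
 \Bigl\{(a_{\kk})\in\Q^{I_{k,r}}\Bigm|
  \sum_{\kk\in I_{k,r}}a_{\kk}t^{\mot}(\kk)
  \text{ contains no monomial of length }r\Bigr\}.
\]
In particular, $e_{k,r}$ bounds the number of independent linear relations
among the $t^{\mot}(\kk)$ with $\kk\in I_{k,r}$.
We shall see in Proposition~\ref{prop:span} that the motivic form of
Conjecture~\ref{conj:KT} is equivalent to the vanishing of all $e_{k,r}$.
Let $\cT_k\subset\cZ_k$ be the $\Q$-span of the numbers \eqref{eq:family}.

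\begin{thm}[Main theorem]\label{thm:main}
 \begin{enumerate}
  \item For all $k,r\ge1$, we have
   \[
    e_{k,r}\le\frac{750\,r^6}{k}\,\#I_{k,r}.
   \]
  \item For fixed $r\ge2$, the MZVs of weight $k$ and depth at most $r$ span a
   subspace of dimension $O(k^{r-2})$ in $\cZ_k/\cT_k$.
 \end{enumerate}
\end{thm}

By (1), the totally odd motivic multiple $t$-values have asymptotically the
predicted rank, uniformly for $r=o(k^{1/6})$.
Part (2) is an unconditional statement about real numbers; the number of MZVs
involved has order $k^{r-1}$.
The theorem falls short of Conjecture~\ref{conj:KT}: we do not prove that
$e_{k,r}=0$ for $r\ge4$, and we make no claim about the linear independence of
the real numbers \eqref{eq:family}.

The proof factors a matrix of coefficients, as Tasaka \cite{Tasaka} did for
totally odd MZVs, and then compares sizes of real numbers, as Jin and Li did
with diagonal dominance.
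The estimate that gives diagonal dominance is no longer sufficient in depth
$4$ or more.
We replace it by a bound for the Hilbert--Schmidt norm of a second iterate,
which is available in every depth.

\section{Proof of the main theorem}
For an index $\kk$ of weight $k$ with all entries at least $2$, put
$\tn(\kk)=2^kt^{\mot}(\kk)$.
In depth one we have $\tn(m)=(2^m-1)\zeta^{\mot}(m)$.
For $r\ge1$, define a square matrix $M_{k,r}$, with rows and columns indexed by
$I_{k,r}$, by
\[
 M_{k,r}(\kk,\mm)
 =\frac{\partial_{m_r}\dotsm\partial_{m_1}\tn(\kk)}{(2^{m_1}-1)\dotsm(2^{m_r}-1)}.
\]
The numerator is the coefficient of $f_{m_1}\dotsm f_{m_r}$ in $\tn(\kk)$.

\subsection{Recurrence relations}
We first quote Murakami's formula for the coaction on multiple $t$-values
\cite{Murakami} (see also \cite{Charlton}), after taking the coefficient of
$f_m$ in its left factor.
Write $k_{i,j}=k_i+\dots+k_j$, and write $c_m(x)$ for the coefficient of $f_m$
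in $x\in\cH$.
Let $\zeta^{\mot}_a(l_1,\dots,l_s)$ be the shuffle-regularized motivic MZV with
$a$ leading zeros, understood to be $0$ if $a<0$.
We need its value only in depth one, where
\begin{equation}\label{eq:reg}
 \zeta^{\mot}_a(l)=(-1)^a\binom{l+a-1}{l-1}\zeta^{\mot}(l+a)\qquad(a\ge0).
\end{equation}

\begin{lem}[Murakami]\label{lem:coaction}
 If $k_1,\dots,k_r\ge2$ and $m\ge3$ is odd, then
 \begin{align*}
  \partial_m\tn(k_1,\dots,k_r)
  &=\sum_{\substack{1\le j\le r\\ k_{1,j}=m}}
    c_m\bigl(\tn(k_1,\dots,k_j)\bigr)\,\tn(k_{j+1},\dots,k_r)\\
  &\quad+\sum_{\substack{1\le i<j\le r\\ k_{i,j}\ge m+2}}
    c_m\Bigl(\zeta^{\mot}_{m-k_{i+1,j}}(k_{i+1},\dots,k_j)
            -\zeta^{\mot}_{m-k_{i,j-1}}(k_{j-1},\dots,k_i)\Bigr)\\
  &\hspace{9em}\times\tn(k_1,\dots,k_{i-1},k_{i,j}-m,k_{j+1},\dots,k_r).
 \end{align*}
\end{lem}

\begin{lem}\label{lem:length}
 Let $x$ be a motivic MZV of depth at most $r$, or a motivic multiple
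 $t$-value of depth at most $r$ with all entries at least $2$.
 Then $x$ contains no monomial of length greater than $r$, and its monomials
 of length $r$ do not involve $f_2$.
 In particular, $e_{k,r}=\dim\ker M_{k,r}$.
\end{lem}

\begin{proof}
 By Proposition~\ref{prop:basic} (2) and Lemma~\ref{lem:coaction}, each
 $\partial_m$ preserves the span of either kind of value and lowers the depth.
 Hence $\partial_{m_r}\dotsm\partial_{m_1}x\in\Q$ for all odd
 $m_1,\dots,m_r\ge3$, which proves the first assertion.
 It follows that the space defining $e_{k,r}$ is the left kernel of the square
 matrix $M_{k,r}$.
\end{proof}

For $1\le i\le r-1$, define a matrix $N_i$ indexed by $I_{k,r}$ as follows.
If
\begin{equation}\label{eq:support}
 (m_2,\dots,m_r)=(k_1,\dots,k_{i-1},\,k_i+k_{i+1}-m_1,\,k_{i+2},\dots,k_r),
\end{equation}
we set
\[
 N_i(\kk,\mm)=\frac{1}{2^{m_1}-1}
 \biggl(\binom{m_1-1}{k_{i+1}-1}-\binom{m_1-1}{k_i-1}\biggr),
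\]
and otherwise we set $N_i(\kk,\mm)=0$.
Let
\[
 A_{k,r}=1+N_1+\dots+N_{r-1},
\]
where $1$ is the identity matrix.
For example, with $I_{8,2}$ ordered as $(3,5),(5,3)$, we have
\[
 A_{8,2}=\begin{pmatrix}6/7&-5/31\\ 1/7&36/31\end{pmatrix}.
\]

\begin{prop}[Recurrence relations]\label{prop:recurrence}
 We have $e_{k,1}=0$, and for $r\ge2$ we have
 \[
  M_{k,r}=A_{k,r}\bigoplus_{m}M_{k-m,r-1},\qquad
  e_{k,r}\le\dim\ker A_{k,r}+\sum_{m}e_{k-m,r-1}.
 \]
 Here $m$ runs over the odd integers with $3\le m\le k$, and the blocks of the
 direct sum come from partitioning $I_{k,r}$ according to the first entry.
\end{prop}

\begin{proof}
 If $I_{k,1}$ is nonempty, then $M_{k,1}=(1)$; so $e_{k,1}=0$.

 Let $r\ge2$ and $\kk\in I_{k,r}$.
 In Lemma~\ref{lem:coaction}, the terms of depth $r-1$ are the one with $j=1$
 in the first sum and those with $j=i+1$ in the second.
 The former occurs only if $k_1=m$, and its coefficient is $2^m-1$.
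 The latter have totally odd indices, and by \eqref{eq:reg} their coefficients
 are $\binom{m-1}{k_{i+1}-1}-\binom{m-1}{k_i-1}$, since $m-k_i$ and
 $m-k_{i+1}$ are even.
 Hence
 \[
  \partial_m\tn(\kk)\equiv(2^m-1)\sum_{\nn\in I_{k-m,r-1}}
  A_{k,r}\bigl(\kk,(m,\nn)\bigr)\,\tn(\nn)
 \]
 modulo values $\tn$ of depth at most $r-2$ with all entries at least $2$.
 These are killed by $\partial_{m_r}\dotsm\partial_{m_2}$, by
 Lemma~\ref{lem:length}.
 Taking $m=m_1$ and applying this operator gives the factorization.
 The inequality follows because the nullity of a product is at most the sum of
 the nullities of its factors.
\end{proof}

\subsection{Estimation of $N_i$}
From now on all matrices act on $\R^{I_{k,r}}$ with its Euclidean norm; passing
from $\Q$ to $\R$ does not change their nullities.
We write $\|P\|$ for the operator norm of a matrix $P$, and $\|P\|_{\HS}$ for
the square root of the sum of the squares of its entries.
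Recall that $\|PQ\|_{\HS}\le\|P\|\,\|Q\|_{\HS}$.

Put $\gamma_j=4^{-j}\binom{2j}{j}$, so that
$\sum_{j\ge0}\gamma_jx^j=(1-x)^{-1/2}$.
Since $\gamma_0=1$ and $\gamma_{j+1}/\gamma_j=(2j+1)/(2j+2)$, induction gives
\begin{equation}\label{eq:gamma}
 (4j+1)^{-1/2}\le\gamma_j\le(j+1)^{-1/2}\qquad(j\ge0).
\end{equation}

\begin{lem}\label{lem:one}
 Let $1\le i\le r-1$.
 \begin{enumerate}
  \item We have $\sum_{\kk}|N_i(\kk,\mm)|<1/2$ for every $\mm\in I_{k,r}$.
  \item We have $\sum_{\kk}N_i(\kk,\mm)^2\le m_1^{-1/2}$ for every
   $\mm\in I_{k,r}$.
  \item We have $\|N_i\|\le4/5$.
 \end{enumerate}
\end{lem}

\begin{proof}
 Fix $\mm$ and write $m=m_1$.
 Among the indices $\kk$ satisfying \eqref{eq:support}, the sum $k_i+k_{i+1}$
 and all the other entries are fixed.
 Thus $\kk$ is determined by $k_i$, and also by $k_{i+1}$.
 Consequently
 \[
  \sum_{\kk}|N_i(\kk,\mm)|
  \le\frac{2}{2^m-1}\sum_{\substack{a\ge3\\ a\text{ odd}}}\binom{m-1}{a-1}
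  =\frac{2^{m-1}-2}{2^m-1}<\frac12,
 \]
 which is (1).
 Using $(x-y)^2\le x^2+y^2$ for $x,y\ge0$, and $2^m-1\ge\frac78\cdot2^m$, we
 similarly obtain
 \[
  \sum_{\kk}N_i(\kk,\mm)^2
  \le\frac{2}{(2^m-1)^2}\sum_{a=1}^{m}\binom{m-1}{a-1}^2
  =\frac{2\cdot4^{m-1}}{(2^m-1)^2}\,\gamma_{m-1}
  \le\frac{32}{49}\,\gamma_{m-1}.
 \]
 Now (2) follows from \eqref{eq:gamma}.

 For (3), fix $\kk$ instead.
 An index $\mm$ satisfying \eqref{eq:support} is then determined by $m_1$.
 Evaluating $\sum_{m\ge1}\binom{m-1}{a-1}x^m=\bigl(x/(1-x)\bigr)^a$ at
 $x=\pm1/2$ shows that, for odd $a\ge3$,
 \[
  \sum_{m\text{ odd}}\binom{m-1}{a-1}2^{-m}=\frac{1+3^{-a}}{2}\le\frac{14}{27}.
 \]
 Hence
 $\sum_{\mm}|N_i(\kk,\mm)|\le\frac87\cdot2\cdot\frac{14}{27}=\frac{32}{27}$.
 For $v\in\R^{I_{k,r}}$, the Cauchy--Schwarz inequality and (1) now give
 Schur's estimate
 \[
  \|N_iv\|^2
  \le\sum_{\kk}\Bigl(\sum_{\mm}|N_i(\kk,\mm)|\Bigr)
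               \Bigl(\sum_{\mm}|N_i(\kk,\mm)|\,v_{\mm}^2\Bigr)
  \le\frac{16}{27}\|v\|^2\le\Bigl(\frac45\Bigr)^2\|v\|^2.\qedhere
 \]
\end{proof}

By (1), the absolute values in each column of $A_{k,r}-1$ have sum less than
$1$ when $r\le3$.
So $A_{k,r}$ is invertible and $e_{k,r}=0$ for $r\le3$, which is the range of
depths treated in \cite{JL}.

For larger $r$ we use (2).
The next lemma shows that its saving can be made twice, on two different
entries of the index.
For $r\ge2$, put
\[
 h_{k,r}=\sum_{\mm\in I_{k,r}}(m_1m_2)^{-1/2}.
\]

\begin{lem}\label{lem:two}
 For $1\le j\le r-1$ and $2\le i\le r-1$, we have
 $\|N_jN_i\|_{\HS}^2\le h_{k,r}$.
\end{lem}

\begin{proof}
 Let $w_{\kk}$ denote column $\kk$ of $N_j$.
 Column $\mm$ of $N_jN_i$ is then $\sum_{\kk}N_i(\kk,\mm)\,w_{\kk}$.
 Since $i\ge2$, condition \eqref{eq:support} forces $k_1=m_2$ in every nonzero
 term of this sum.

 Condition \eqref{eq:support} for $N_j$ shows that the column index of a
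 nonzero entry of $N_j$ is determined by its first entry together with the row
 index.
 Distinct columns $w_{\kk}$ with the same $k_1$ therefore have disjoint
 supports.
 Applying Lemma~\ref{lem:one} (2) to $N_j$ and then to $N_i$, we get
 \[
  \Bigl\|\sum_{\kk}N_i(\kk,\mm)\,w_{\kk}\Bigr\|^2
  =\sum_{\kk}N_i(\kk,\mm)^2\|w_{\kk}\|^2
  \le m_2^{-1/2}\sum_{\kk}N_i(\kk,\mm)^2
  \le(m_1m_2)^{-1/2}.
 \]
 It remains to sum over $\mm$.
\end{proof}

\begin{prop}\label{prop:kernel}
 For $r\ge2$, we have $\dim\ker A_{k,r}\le625(r-2)^4h_{k,r}$.
\end{prop}

\begin{proof}
 Lemma~\ref{lem:two} does not cover $i=1$, so we invert that term first.
 By Lemma~\ref{lem:one} (3), the matrix $X=(1+N_1)^{-1}$ exists and
 $\|X\|\le5$.
 Put
 \[
  R=N_2+\dots+N_{r-1},\qquad K=XRXR.
 \]
 If $A_{k,r}v=0$, then $v=-XRv$, and hence $Kv=v$.
 Extending an orthonormal basis of $\ker A_{k,r}$ to one of $\R^{I_{k,r}}$, we
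 see that
 \[
  \dim\ker A_{k,r}\le\|K\|_{\HS}^2.
 \]

 The identity $X=1-XN_1$ gives $K=X(R^2-RXN_1R)$.
 By Lemmas~\ref{lem:one} and~\ref{lem:two},
 \[
  \|R\|\le\tfrac45(r-2),\qquad
  \|R^2\|_{\HS}\le(r-2)^2h_{k,r}^{1/2},\qquad
  \|N_1R\|_{\HS}\le(r-2)h_{k,r}^{1/2}.
 \]
 Therefore
 \[
  \|K\|_{\HS}
  \le\|X\|\bigl(\|R^2\|_{\HS}+\|R\|\,\|X\|\,\|N_1R\|_{\HS}\bigr)
  \le25(r-2)^2h_{k,r}^{1/2}.\qedhere
 \]
\end{proof}

\subsection{Estimation of $e_{k,r}$}
\begin{lem}\label{lem:h}
 For $k\ge1$ and $r\ge2$, we have $h_{k,r}\le(6r/k)\,\#I_{k,r}$.
\end{lem}

\begin{proof}
 We may assume that $I_{k,r}$ is nonempty, so that $n=(k-3r)/2$ is a
 nonnegative integer.
 Writing $m_i=2j_i+3$ identifies $I_{k,r}$ with the set of
 $(j_1,\dots,j_r)\in\Z_{\ge0}^r$ of sum $n$.
 Since $4j_i+1\le2m_i$, inequality \eqref{eq:gamma} gives
 $m_i^{-1/2}\le\sqrt2\,\gamma_{j_i}$.
 Thus $h_{k,r}$ is at most twice the coefficient of $x^n$ in
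 \[
  (1-x)^{-1/2}(1-x)^{-1/2}(1-x)^{-(r-2)}=(1-x)^{-(r-1)}.
 \]
 As $\#I_{k,r}=\binom{n+r-1}{r-1}$ and $n+r=(k-r)/2\ge k/3$, we obtain
 \[
  h_{k,r}\le2\binom{n+r-2}{r-2}
  =\frac{2(r-1)}{n+r-1}\,\#I_{k,r}
  \le\frac{2r}{n+r}\,\#I_{k,r}
  \le\frac{6r}{k}\,\#I_{k,r}.\qedhere
 \]
\end{proof}

\begin{prop}\label{prop:e}
 For all $k,r\ge1$, we have $e_{k,r}\le(750r^6/k)\,\#I_{k,r}$.
\end{prop}

\begin{proof}
 We know that $e_{k,1}=0$.
 By Lemma~\ref{lem:h}, it is enough to show that
 \[
  e_{k,r}\le125r^5h_{k,r}\qquad(r\ge2),
 \]
 and we do so by induction on $r$.
 Propositions~\ref{prop:recurrence} and~\ref{prop:kernel} give $e_{k,2}=0$.

 Let $r\ge3$.
 Since $I_{k,r}$ is stable under permutations of the entries, we have
 \[
  \sum_{m}h_{k-m,r-1}=\sum_{\mm\in I_{k,r}}(m_2m_3)^{-1/2}=h_{k,r},
 \]
 where $m$ runs over the odd integers with $3\le m\le k$.
 The same two propositions and the induction hypothesis then yield
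 \[
  e_{k,r}\le\bigl(625(r-2)^4+125(r-1)^5\bigr)h_{k,r}\le125r^5h_{k,r},
 \]
 because $r^5-(r-1)^5\ge5(r-1)^4$.
\end{proof}

\subsection{Passage to multiple zeta values}
\begin{prop}\label{prop:span}
 \begin{enumerate}
  \item The elements $t^{\mot}(2)^nt^{\mot}(\kk)$, where $n,s\ge0$ and
   $\kk\in I_{k-2n,s}$, form a basis of $\cH_k$ if and only if $e_{k-2n,s}=0$
   for all $0\le n\le k/2$ and $s\ge1$.
  \item For fixed $r\ge2$, the MZVs of weight $k$ and depth at most $r$ span a
   subspace of dimension $O(k^{r-2})$ in $\cZ_k/\cT_k$.
 \end{enumerate}
\end{prop}

\begin{proof}
 We have $t^{\mot}(2)=\frac34f_2$.
 By Lemma~\ref{lem:length}, for $s\ge1$ and $\kk\in I_{k-2n,s}$ the element
 $t^{\mot}(2)^nt^{\mot}(\kk)$ is a nonzero rational multiple of
 \[
  \sum_{\mm\in I_{k-2n,s}}M_{k-2n,s}(\kk,\mm)
  \biggl(\prod_{i=1}^{s}(2^{m_i}-1)\biggr)f_{m_1}\dotsm f_{m_s}f_2^n
  +(\text{terms of length less than }s).
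 \]
 The matrix expressing these elements in the monomial basis of $\cH_k$ is
 therefore square and block triangular, with one diagonal block for each pair
 $(n,s)$.
 Up to rescaling its rows and columns, this block is $M_{k-2n,s}$ if $s\ge1$;
 the block with $s=0$, if present, is a nonzero scalar.
 This proves (1).

 For (2), let $J$ be the set of pairs $(n,s)$ such that either $s\le r-1$ or
 $(n,s)=(0,r)$.
 Let $V\subset\cH_k$ be spanned by the monomials $f_{m_1}\dotsm f_{m_s}f_2^n$
 with $(n,s)\in J$, and let $W$ be spanned by the elements
 $t^{\mot}(2)^nt^{\mot}(\kk)$ with $(n,s)\in J$ and $\kk\in I_{k-2n,s}$.
 By Lemma~\ref{lem:length}, the space $V$ contains $W$ as well as every motivic
 MZV of weight $k$ and depth at most $r$.
 The rank of a block triangular matrix is at least the sum of the ranks of its
 diagonal blocks, so
 \[
  \dim V/W\le e_{k,r}+\sum_{s=2}^{r-1}\ \sum_{0\le n\le k/2}e_{k-2n,s}.
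 \]
 Proposition~\ref{prop:e} gives $e_{l,s}=O(l^{s-2})$ for fixed $s\ge2$, and
 hence the right-hand side is $O(k^{r-2})$.
 Since $\per(W)\subset\cT_k$, the period map induces a linear map
 $V/W\to\cZ_k/\cT_k$, and its image contains the subspace in (2).
\end{proof}

The two parts of Theorem~\ref{thm:main} are Proposition~\ref{prop:e} and
Proposition~\ref{prop:span}~(2).

\end{document}
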